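\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\MF}{\operatorname{MF}}

\begin{document}

\title{\textbf{A short proof of the characterization\\
    of countably based MF spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Mummert and Stephan proved that a space is homeomorphic to the space
  of maximal filters on a countable poset exactly when it is second
  countable, $T_1$ and strong Choquet. We give a short, self-contained
  proof in which one recursion orders the indices of a given countable
  basis. The same recursion yields a stationary winning strategy on
  every second-countable strong Choquet space, with no separation
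  axiom.
\end{abstract}

\section{Introduction}

\noindent
A theorem of Mummert and Stephan~\cite{MS} describes, in terms of the
strong Choquet game, which spaces arise from the maximal filters on a
countable poset. Their proof builds a poset of finite lists of partial
plays, which is in general uncountable, and then applies a separate
reduction theorem to extract a countable subposet. We show that both
the large poset and the reduction can be avoided. Given a basis
$B_0,B_1,\ldots$, we construct the required order directly on $\setN$.

The paper is arranged as follows. In Section~\ref{sec:mf}, we recall
the definition of an MF space. In Section~\ref{sec:main}, we prove
both directions of the characterization and compare the argument with
earlier ones. In Section~\ref{sec:stat}, which is not needed for the
characterization, we use the same order to reprove a theorem of Dorais
and Mummert~\cite{DM} and to remove its $T_1$ hypothesis.

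\section{MF spaces}\label{sec:mf}

\noindent
In this section, we fix terminology, following~\cite{MS}. Let
$\langle P,\preceq\rangle$ be a poset, with associated strict
order~$\prec$. A \textit{filter} on $P$ is a nonempty, upward closed
set $F \subseteq P$ any two of whose members have a lower bound
in~$F$. By Zorn's lemma, each filter is contained in one that is
maximal under inclusion. The set $\MF(P)$ of maximal filters carries
the topology with basic open sets
\[
N_p = \{F \in \MF(P) \mid p \in F\}, \qquad p \in P.
\]
We call $\MF(P)$ an \textit{MF space}, and call it \textit{countably
based} when $P$ is countable.

A countably based MF space is plainly second countable. Every MF space
is $T_1$: if $F$ and $G$ are distinct maximal filters, there is some
$p \in F \setminus G$, and $N_p$ contains $F$ but not~$G$.

\section{Completeness and the characterization}\label{sec:main}

\noindent
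In this section, we show that these two properties, together with a
completeness property due to Choquet~\cite{C}, characterize the
countably based MF spaces.

The \textit{strong Choquet game} on a space $X$ has rounds
$0,1,2,\ldots$. In round~$i$, player~I chooses an open set $U_i$ and a
point $x_i \in U_i$, subject to $U_i \subseteq V_{i-1}$ when $i>0$.
Player~II answers with an open set $V_i$ satisfying
$x_i \in V_i \subseteq U_i$. Player~II wins when the set
$\bigcap_i V_i = \bigcap_i U_i$ is nonempty. We say that $X$ has the
\textit{strong Choquet property} when some strategy for player~II wins
every play that follows it.

We begin with the easy direction, which is proved as in~\cite{MS}.

\begin{theorem}\label{t:easy}
  Every MF space has the strong Choquet property.
\end{theorem}

\begin{proof}
  When player~I chooses $U_i$ and a maximal filter $F_i \in U_i$,
  player~II answers with a set $N_{p_i} \subseteq U_i$, where
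  $p_i \in F_i$. For $i>0$ we have $p_{i-1} \in F_i$, so player~II can
  also arrange that $p_i \preceq p_{i-1}$. The upward closure of
  $\{p_i \mid i \in \setN\}$ is then a filter, and any maximal filter
  containing it belongs to every~$N_{p_i}$.
\end{proof}

\begin{theorem}[Mummert and Stephan {\cite[Theorem~5.3]{MS}}]\label{t:main}
  The following are equivalent for a topological space $X$.
  \begin{enumerate}
  \item[(a)] $X$ is homeomorphic to $\MF(P)$ for some countable
    poset~$P$.
  \item[(b)] $X$ is a second-countable $T_1$ space with the strong
    Choquet property.
  \end{enumerate}
\end{theorem}

\noindent
We have just seen that (a) implies~(b). For the converse, the game is
used only in the next lemma. Here $<$ denotes the usual order
on~$\setN$.

\begin{lemma}\label{l:order}
  Let $B_0,B_1,\ldots$ be open sets in a space $X$ with the strong
  Choquet property. There is a strict partial order $\prec$ on $\setN$
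  with the following properties.
  \begin{enumerate}
  \item[(1)] If $m \prec n$ then $B_m \subseteq B_n$.
  \item[(2)] Each $x \in B_n$ has an open neighborhood
    $W(x,n) \subseteq B_n$ such that $m \prec n$ whenever $m>n$ and
    $B_m \subseteq W(x,n)$.
  \item[(3)] If $n_0 \succ n_1 \succ \cdots$ then
    $\bigcap_i B_{n_i} \neq \varnothing$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a winning strategy for player~II. By a \textit{position} we mean
  a finite sequence of complete rounds played according to this
  strategy. Let $V(\pi)$ be the last set chosen by player~II in the
  position $\pi$, with $V(\pi)=X$ if $\pi$ is empty.

  By recursion on $m$, we decide for which $n$ we have $m \prec n$,
  and we define a finite set $T_m$ of positions. At stage $m$, put
  $m \prec n$ if and only if $m>n$ and
  \begin{equation}\tag{$*$}
    \text{each } \pi \in T_n \text{ extends to a longer position }
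    \pi' \text{ with } B_m \subseteq V(\pi') \subseteq B_n.
  \end{equation}
  For each of these $n$ and each $\pi \in T_n$, choose one such
  $\pi'$. Let $T_m$ consist of the chosen positions and the empty
  position. Thus $T_m$ is finite and nonempty, and
  $B_m \subseteq V(\pi)$ for all $\pi \in T_m$.

  Property~(1) follows from $(*)$ because $T_n$ is nonempty. The
  relation $\prec$ is irreflexive by definition. If
  $l \prec m \prec n$ then $l>n$ and $B_l \subseteq B_m$, so the
  extensions that witness $m \prec n$ also witness $l \prec n$. Hence
  $\prec$ is transitive.

  For~(2), let $x \in B_n$. At each position $\pi \in T_n$, player~I
  may play $\langle B_n,x\rangle$, because $B_n \subseteq V(\pi)$. The
  answer of the strategy gives a longer position $\pi_x$ with
  $x \in V(\pi_x) \subseteq B_n$. Let $W(x,n)$ be the finite
  intersection $\bigcap_{\pi \in T_n} V(\pi_x)$. If
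  $B_m \subseteq W(x,n)$, the positions $\pi_x$ witness~$(*)$.

  For~(3), let $\pi_0 \in T_{n_0}$ be the empty position. Given
  $\pi_i \in T_{n_i}$, stage $n_{i+1}$ supplies a proper extension
  $\pi_{i+1} \in T_{n_{i+1}}$ of $\pi_i$ with
  $V(\pi_{i+1}) \subseteq B_{n_i}$. The union of the $\pi_i$ is an
  infinite play that follows the winning strategy, so
  $\varnothing \neq \bigcap_i V(\pi_{i+1}) \subseteq \bigcap_i B_{n_i}$.
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem~\ref{t:main}}]
  Assume~(b). If $X$ is empty, take $P$ to be empty. Otherwise, let
  $B_0,B_1,\ldots$ list a basis of nonempty open sets, each appearing
  infinitely often, and let $P$ be $\setN$ with the order from
  Lemma~\ref{l:order}. For $x \in X$, put
  \[
  F_x = \{ n \in \setN \mid x \in B_n \}.
  \]

  \textit{Claim 1:} Each $F_x$ is a filter. It is nonempty, and it is
  upward closed by~(1). Given $n,n' \in F_x$, choose $m>n,n'$ with
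  $x \in B_m \subseteq W(x,n) \cap W(x,n')$. Then $m \in F_x$, and
  $m \prec n,n'$ by~(2).

  \textit{Claim 2:} Each filter $F$ is contained in some $F_x$. Since
  $F$ is countable and downward directed, it contains a sequence
  $n_0 \succeq n_1 \succeq \cdots$ such that every $n \in F$ satisfies
  $n \succeq n_i$ for some~$i$. There is a point
  $x \in \bigcap_i B_{n_i}$. This is clear if the sequence is
  eventually constant, and otherwise follows from~(3) after deleting
  repetitions. By~(1), $F \subseteq F_x$.

  Because $X$ is $T_1$, the inclusion $F_x \subseteq F_y$ holds only
  when $x=y$. So the filters $F_x$ are pairwise incomparable, and
  every filter is contained in one of them. They are therefore exactly
  the maximal filters, and $x \mapsto F_x$ is a bijection from $X$ to
  $\MF(P)$. It carries $B_n$ onto $N_n$ for every $n$, so it is a
  homeomorphism.
\end{proof}

\noindent
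We close the section by comparing this proof with earlier work.

The idea of attaching finitely many partial plays to an open set, and
advancing all of them at once, is due to Mummert and Stephan. Our
verifications of (2) and~(3) descend from their Lemmas 5.6 and~5.5.
Their poset has an element for each basic set together with each
admissible finite list of plays. The lists are closed under initial
segments for the sake of transitivity. Since plays record points, the
poset is uncountable whenever $X$ is, and countability is recovered
afterwards by an iterated Lindel\"of argument and a second
homeomorphism~\cite[Theorem~3.2]{MS}. B\c{a}k and Kucharski~\cite{BK}
use a similar order on finite families of plays for arbitrary strong
Choquet spaces. Xi, Shen, Ho and Zhao~\cite{XSHZ} use the poset
of~\cite{MS} for $T_1$ spaces on which player~II can force a one-point
intersection.

The difference here is that the finite sets of plays are produced by
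the recursion, one for each index, and are not elements of the poset.
One set suffices because $m$ has only finitely many earlier indices to
serve. The poset is thus countable from the start. Moreover, $(*)$
asks only that suitable extensions exist, a requirement that survives
shrinking $B_m$, so transitivity needs no closure condition. The
passage from (1)--(3) to the filters $F_x$ is a standard one;
compare~\cite{XSHZ} and the description of domain representability by
Fleissner and Yengulalp~\cite{FY}.

\section{An application to stationary strategies}\label{sec:stat}

\noindent
In this section, we apply Lemma~\ref{l:order} to the game itself. A
strategy for player~II is \textit{stationary} if its answer depends
only on the latest move of player~I. Dorais and Mummert~\cite{DM}
obtained stationary winning strategies on second-countable $T_1$
spaces with the strong Choquet property. They too select
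representative plays and intersect finitely many answers. To do so,
they first pass to stable strategies and then to trace strategies, and
they use the $T_1$ axiom to build a basis in which each member has
finitely many supersets. Lemma~\ref{l:order} makes these steps
unnecessary. The general link between stationary strategies and
relations on a basis is studied by Becher and Grigorieff~\cite{BG}.

\begin{corollary}
  Player~II has a stationary winning strategy on every
  second-countable space with the strong Choquet property.
\end{corollary}

\begin{proof}
  Apply Lemma~\ref{l:order} to a basis $B_0,B_1,\ldots$. Player~II
  answers $\langle U,x\rangle$ with $W(x,n)$, where $n$ is the least
  natural number with $x \in B_n \subseteq U$. Consider a play that
  follows this rule, and let $n_i$ be the number used in round~$i$. If
  some $n$ is used infinitely often, the nonempty set $B_n$ lies in
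  every $U_i$. Otherwise $\langle n_i\rangle$ has a strictly
  increasing subsequence. For $j>i$ we have
  $B_{n_j} \subseteq U_j \subseteq W(x_i,n_i)$, so this subsequence is
  $\prec$-descending by~(2). By~(3), some point lies in infinitely
  many of the sets $U_i$, and hence in all of them.
\end{proof}

\end{document}
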